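\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\title[Base point freeness on $\bQ$-Fano 3-folds]{The first Cartier
anti-pluricanonical system of a $\bQ$-Fano 3-fold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\rounddown}[1]{\lfloor{#1}\rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{Prbm}{\bf Problem}
\numberwithin{equation}{section}

\begin{document}
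\begin{abstract}
Let $X$ be a terminal $\bQ$-factorial Fano 3-fold of Picard number one and
Cartier index $r\geq 3$, with $|-K_X|\neq\emptyset$. We prove that $|-rK_X|$ is
base point free and that $|-2rK_X|$ embeds $X$ as a projectively normal variety.
Both multiples are optimal. The same holds, on the anti-canonical model, for
large classes of log terminal weak $\bQ$-Fano 3-folds of any Picard number.
\end{abstract}
\maketitle

\section{\bf Introduction}

We work over $\bC$. By a {\it weak $\bQ$-Fano 3-fold} we mean a normal projective
3-fold $X$ with log terminal singularities such that $-K_X$ is nef and big. Its
{\it Cartier index} $r=r_X$ is the least positive integer for which $rK_X$ is
Cartier. We write $\varphi_{-m}$ for the rational map given by $|-mK_X|$.

Much is known about the birationality of $\varphi_{-m}$ when $X$ is terminal.
M.~Chen \cite{Chen} found bounds which are linear in $r$, the main one being
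$m\geq 3r+10$. Chen--Jiang \cite{CJ} obtained $m\geq 39$ for Picard number one,
and Jiang--Zou \cite{JZ} obtained $m\geq 59$ in general. These results do not say
when $\varphi_{-m}$ is a morphism or an embedding, which is the first step in the
classification of smooth Fano 3-folds. So we consider the following:

\begin{Prbm}\label{P}
What is the least $m>0$ such that $|-mK_X|$ is base point free? Which multiples
of $-rK_X$ embed the anti-canonical model of $X$?
\end{Prbm}

The system $|-mK_X|$ can be free only if $r$ divides $m$. H.~Liu
\cite[Proposition 4.10]{Liu} recently used the freeness of $|-6rK_X|$ to bound
Picard numbers. In fact $|-2rK_X|$ is always free, as one sees by applying
Kawamata's theorem on surfaces \cite[Theorem 3.1]{Ka00} to Ambro's good divisor
\cite{Amb}. Thus the first question is whether $|-rK_X|$ itself is free. For
Gorenstein Fano 3-folds the exceptions were classified by Jahnke--Radloff
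\cite{JR}, after the work of Iskovskikh and Shokurov in the smooth case. For
$r=2$, Takagi \cite[\S4]{Tak} proved freeness when $X$ has finitely many
non-Gorenstein points, $|-K_X|\neq\emptyset$ and $-K_X^3\geq 1$. Takagi's theorem
is the closest earlier result that we know. Our main theorem treats arbitrary
index.

\begin{thm}\label{main}
Let $X$ be a weak $\bQ$-Fano 3-fold with finitely many non-Gorenstein points.
Assume that $r\geq 2$ and $(r,-K_X^3)\neq(2,\frac12)$. Then $|-rK_X|$ is base
point free in each of the following cases:
\begin{itemize}
\item[(i)] $r$ is even and $|-K_X|\neq\emptyset$;
\item[(ii)] $r$ is even and $-K_X^3\geq 5/r$;
\item[(iii)] $|-K_X|$ contains a prime divisor;
\item[(iv)] $X$ is terminal and $\bQ$-factorial of Picard number one, and either
$r$ is odd or $|-K_X|\neq\emptyset$.
\end{itemize}
\end{thm}

The finiteness assumption holds when $X$ is canonical or has isolated
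singularities. In the latter class $r$ is unbounded. Nothing is assumed about the
singularities of the members of $|-K_X|$. Case (iii) includes the ``standard''
$\bQ$-Fano 3-folds of \cite{Chen}.

For the second question we obtain:

\begin{thm}\label{emb}
Let $X$ satisfy the assumptions of Theorem \ref{main} and one of the conditions
{\rm (i)--(iv)}. Then:
\begin{itemize}
\item[(1)] a general member of $|-rK_X|$ has at worst Du Val singularities;
\item[(2)] $|-2rK_X|$ embeds the anti-canonical model of $X$ as a projectively
normal variety;
\item[(3)] $\varphi_{-m}$ is birational onto its image for all $m\geq 2r$.
\end{itemize}
\end{thm}

\begin{rem}
The pair $(2,\frac12)$ is a real exception, and $2r$ cannot be replaced by $r$ in
Theorem \ref{emb}\,(2); see the Appendix. Our answer to Problem \ref{P} is not
complete, however. Among 3-folds with finitely many non-Gorenstein points, we do
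not decide those with $r$ even, $|-K_X|=\emptyset$ and $-K_X^3\leq 4/r$, nor those
with $r\geq3$ odd which satisfy neither (iii) nor (iv). We also do not determine
the optimal uniform birationality constant asked for in \cite{Chen}.
\end{rem}

The proof takes place on a general surface $S\in|-rK_X|$. A base point produces a
curve on $S$ carrying a differential with a single pole. This step is the
``automatic adjunction'' of Catanese--Franciosi--Hulek--Reid \cite{CFHR}. We play
it against the Hodge index theorem, as in Reider-type theorems \cite{KaM}. When
$r$ is large the curve may have very small degree, and that argument alone gives
no contradiction. Two observations repair it. The anti-canonical class is
isotropic in every local class group of $S$. And if one starts from the
non-Gorenstein point of $S$ with the largest local fundamental group, all other
points contribute integers to the degree of the curve.

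In Section 2 we pass to $S$ and study its local intersection numbers. Section 3
contains the key theorem, which describes the curve attached to a base point. The
two theorems above are deduced in Section 4. The Appendix contains a
non-vanishing lemma and the examples.

\section{\bf Preliminaries and the main reduction}

\begin{setup}{\bf Convention.}
In Sections 2--4, $X$ is a weak $\bQ$-Fano 3-fold with finitely many
non-Gorenstein points and with $r\geq 2$. Put
$$A:=-K_X,\qquad H:=rA,\qquad d:=rA^3,\qquad P_{-m}:=h^0(X,\OO_X(mA)).$$
An effective Weil divisor $B$ on a normal surface $S$ is given the scheme
structure defined by $\OO_S(-B)$. It is then Cohen--Macaulay, and there is an
exact sequence
\begin{equation}\label{adj}
0\longrightarrow\omega_S\longrightarrow\omega_S(B)\longrightarrow\omega_B
\longrightarrow 0.
\end{equation}
We put $p_a(B):=1-\chi(\OO_B)$. For $x\in S$, we denote by $\fm_x\subset\OO_S$
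the ideal sheaf of $x$ and by $\fm_{B,x}$ its image in $\OO_B$.
\end{setup}

\begin{setup}\label{red}{\bf The main reduction.}
Let $\mu:X\to X'$ be the morphism onto the anti-canonical model, so that
$K_X=\mu^*K_{X'}$. By the relative base point free theorem, $mK_{X'}$ is Cartier
at a point exactly when $mK_X$ is Cartier along the fiber over it. Hence $X'$ has
index $r$ and finitely many non-Gorenstein points. The anti-canonical rings of $X$
and $X'$ agree. A prime divisor in $|-K_X|$ is big, so it is not contracted by
$\mu$. Therefore the hypotheses of Theorem \ref{main} pass to $X'$, and we may
and shall assume that {\it $A$ is ample}.

The sheaves $\OO_X(jA)$ are Cohen--Macaulay by \cite[Corollary 5.25]{KM}. So
Kawamata--Viehweg vanishing and Serre duality give
\begin{equation}\label{van}
H^1(X,\OO_X(jA))=H^2(X,\OO_X(jA))=0\quad\text{for all }j\in\bZ,
\end{equation}
and $H^3(X,\OO_X(jA))=0$ for $j\geq0$.
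\end{setup}

\begin{lem}\label{RR}
One has $P_{-r}-P_{-(r-1)}=\frac12rd+2$. In particular $rd$ is an even integer.
\end{lem}
\begin{proof}
Riemann--Roch on a resolution gives
$$\chi(\OO_X(tH))=\tfrac16H^3t^3+\tfrac14(A\cdot H^2)t^2+ct+1$$
for some constant $c$. Add the values at $t=1$ and $t=-1$. They are $P_{-r}$ and
$-P_{-(r-1)}$ respectively, and $A\cdot H^2=rd$.
\end{proof}

\begin{setup}\label{S}{\bf The surface $S$.}
We use Ambro's theorem \cite[Main Theorem]{Amb} in the following form. {\it If
$X$ is a projective log terminal 3-fold and $H$ is a nef and big Cartier divisor
with $-K_X\equiv tH$ for some $t>0$, then $|H|$ has no fixed component and
$(X,S)$ is purely log terminal for general $S\in|H|$.}

If $|A|\neq\emptyset$, we first fix a divisor $D\in|A|$. Then we take a general
$S\in|H|$. It is an irreducible normal surface with quotient singularities. Since
$S$ is Cartier, $X$ is smooth at the smooth points of $S$. So Weil divisors
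restrict to $S$, and $A_S:=A|_S$ satisfies
$$K_S+A_S\sim H|_S,\qquad A_S^2=d.$$
We write $H$ for $H|_S$ as well. A point of $S$ is Gorenstein on $S$ if and only
if it is Gorenstein on $X$. Such a point is smooth or Du Val on $S$, and $A_S$ is
Cartier there. As $S$ is general and $X$ has finitely many non-Gorenstein points,
{\it every non-Gorenstein point of $S$ is a base point of $|H|$}.

By \eqref{van}, $H^0(X,H)\to H^0(S,H)$ is surjective and $H^1(S,\OO_S)=0$. When
$D$ exists, put $C:=D|_S$. Then \eqref{adj} gives $\omega_C\cong\OO_C(H)$. Since
$H^1(S,\omega_S)=0$, the map
\begin{equation}\label{lift}
H^0(X,H)\longrightarrow H^0(C,\omega_C)
\end{equation}
is surjective. Moreover $\Bs|H|\subset C$ as sets, because $rD\in|H|$.
\end{setup}

\begin{setup}\label{pair}{\bf Local intersection numbers.}
For $Q\in S$, write $(S,Q)\cong(\bC^2,0)/G_Q$, where $G_Q$ acts freely outside
the origin. Let $p_Q$ be the quotient map and $n_Q:=|G_Q|$. For Weil divisors
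$\alpha,\beta$ without common components, put
$$(\alpha\cdot\beta)_Q:=\frac1{n_Q}(p_Q^*\alpha\cdot p_Q^*\beta)_0 .$$
These numbers add up to $\alpha\cdot\beta$. The number $(\alpha\cdot\beta)_Q$ is
an integer if one of the divisors is Cartier at $Q$. So its residue
$\langle\alpha,\beta\rangle_Q\in\bQ/\bZ$ depends only on the classes of $\alpha$
and $\beta$ in the analytic local class group $\operatorname{Hom}(G_Q,\bC^*)$.

Suppose that $G_Q$ is cyclic of order $n$, with eigen-coordinates $u,v$. The image
of either axis generates the class group $\bZ/n$, and the two images meet with
multiplicity $1/n$. Hence the pairing is perfect. If $\alpha$ is a class of order
$k$, it follows that:
\begin{itemize}
\item[(a)] $\langle\alpha,\beta\rangle_Q$ has order $k$ for every generator
$\beta$;
\item[(b)] $\langle\alpha,\alpha\rangle_Q=0$ only if $k^2$ divides $n$.
\end{itemize}
\end{setup}

\begin{lem}\label{iso}
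Let $F$ be a Weil divisor on $X$ whose support does not contain $S$. Then
$\langle A_S,F|_S\rangle_Q=0$ for all $Q\in S$, and so $A_S\cdot F|_S\in\bZ$. In
particular $\langle A_S,A_S\rangle_Q=0$ for all $Q$, and $d\in\bZ$.
\end{lem}
\begin{proof}
We may assume that $F$ is prime and passes through $Q$. Take an affine
neighborhood $U\subset X$ of $Q$ such that $A$ is Cartier on $U\setminus\{Q\}$.
Take an effective divisor $E\sim A$ on $U$ which contains no component of
$F\cap S$. We compute in two ways the intersection number at $Q$ of the Cartier
divisors $rE$ and $S$ with the surface $F$.

Cutting first with $S$, we get $r(E|_S\cdot F|_S)_Q$. Cutting first with $rE$, we
get $r$ times an integral 1-cycle, because $E$ is Cartier at the generic point of
every curve. The intersection number of that cycle with $S$ is an integer. Hence
$(E|_S\cdot F|_S)_Q\in\bZ$. For the last assertion take $F\sim A$.
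\end{proof}

Together with \ref{pair}(b), this is a numerical form of the fact that such points
are $T$-singularities in the sense of Koll\'ar--Shepherd-Barron \cite{KSB}. We do
not need their classification.

\section{\bf The key theorem}

\begin{defn}
Let $x\in S$ and let $B$ be a non-zero effective Weil divisor on $S$. Let $\theta$
be a rational section of $\omega_B(-H)$ which generates this sheaf at every
generic point of $B$. We call $(B,\theta)$ {\it polar at $x$} if
$\fm_x\cdot\theta\subset\omega_B(-H)$. In particular $\theta$ is then regular away
from $x$.
\end{defn}

\begin{setup}\label{auto}{\bf Automatic adjunction} (cf.\ \cite{CFHR}).
Let $Z$ be an effective Weil divisor on $S$. A non-zero homomorphism
$\fm_{Z,x}(H)\to\omega_Z$ is multiplication by a non-zero rational section
$\theta$ of $\omega_Z(-H)$. At the generic point of a component $\Gamma$ of $Z$,
the section $\theta$ generates the submodule $\omega_{b_\Gamma\Gamma}(-H)$ for some
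$b_\Gamma\geq0$. Put $B:=\sum b_\Gamma\Gamma\leq Z$. The subsheaf
$\omega_B\subset\omega_Z$ is the annihilator of the ideal of $B$, and $\omega_Z$
has no embedded points. So $(B,\theta)$ is polar at $x$.
\end{setup}

\begin{lem}\label{local}
Let $(B,\theta)$ be polar at $x$. Then there are numbers
$\varepsilon_Q\in\frac1{n_Q}\bZ$, which vanish for $Q\notin B$ and for almost all
$Q\in B$, such that:
\begin{itemize}
\item[(1)] $\sum_Q\varepsilon_Q=-(A_S-B)\cdot B$;
\item[(2)] if $Q\in B$ and $Q\neq x$, then $\varepsilon_Q\geq0$, and equality
implies that $B-A_S$ is Cartier at $Q$;
\item[(3)] if $\varepsilon_x<0$, then $\varepsilon_x=-1/n_x$ and $p_x^*B$ is a
smooth curve.
\end{itemize}
\end{lem}
\begin{proof}
Using \eqref{adj} at the generic points of $B$, lift $\theta$ to a rational
section $\Theta$ of $\OO_S(K_S+B-H)$. Its divisor $N\sim B-A_S$ has no component
in common with $B$. Put $\varepsilon_Q:=(N\cdot B)_Q$. This gives (1).

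Fix $Q\in B$, trivialize $H$ near $Q$ and pass to completions. Let $b(u,v)$ be an
equation of $\tilde B:=p_Q^*B$, and write
$$p_Q^*\Theta=g\,\frac{du\wedge dv}{b}.$$
Then $n_Q\varepsilon_Q$ is the sum of the orders of $g$ on the branches of
$\tilde B$, counted with multiplicities. It depends only on the restriction
$\bar g$ of $g$ to $\tilde B$. It is non-negative if $\bar g$ is integral over
$\OO_{\tilde B}$.

Let $Q\neq x$. By \eqref{adj}, $\theta$ has a lift $\Theta_0$ which is regular at
$Q$. The corresponding function $g_0$ is regular and restricts to $\bar g$. So
$\varepsilon_Q\geq0$. If $\varepsilon_Q=0$, then $g_0$ is a unit and $\Theta_0$
generates $\OO_S(B-A_S)$ at $Q$. This gives (2).

Let $Q=x$. The sequence \eqref{adj} on the punctured neighborhood of $x$ gives a
class $\partial\theta\in H^2_x(\omega_S)$. It is killed by $\fm_x$, since the
sections in $\fm_x\theta$ lift to $\omega_S(B)$. By local duality, the socle of
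$H^2_x(\omega_S)$ is one-dimensional. Pull-back identifies $H^2_x(\omega_S)$ with
the $G_x$-invariant part of $H^2_0(\omega_{\bC^2})$. The residue class
$[du\wedge dv/uv]$ is invariant and is killed by $(u,v)$, so it spans that socle.
Therefore $p_x^*\partial\theta$ is killed by the whole ideal $(u,v)$. This means
that
$$\fm\,\bar g\subset\OO_{\tilde B},$$
where $\fm$ is the maximal ideal of $\OO_{\tilde B}$. If $\fm\bar g\subset\fm$,
then $\bar g$ is integral over $\OO_{\tilde B}$ and $\varepsilon_x\geq0$.
Otherwise $\fm\bar g=\OO_{\tilde B}$. Then $\fm$ is generated by $1/\bar g$, so
$\tilde B$ is smooth and $n_x\varepsilon_x=-1$.
\end{proof}

For an effective Weil divisor $B$ on $S$, define the integer
$$\iota(B):=H\cdot B-(2p_a(B)-2).$$

\begin{thm}\label{key}
Assume that $|A|\neq\emptyset$ or $d\geq5$. Let $x$ be a base point of $|H|$. Then
there is a pair $(B,\theta)$, polar at $x$, with the following properties.
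\begin{itemize}
\item[(1)] The numbers $d_1:=A_S\cdot B$ and $d_2:=d-d_1$ are positive, and
\begin{equation}\label{ineq}
\frac{d_1d_2}{d}\ \leq\ (A_S-B)\cdot B\ =\ \frac1{n_x}-\sum_{Q\neq x}\varepsilon_Q .
\end{equation}
\item[(2)] $B$ passes through $x$ and is smooth there. The group $G_x$ is cyclic,
and $B$ generates the local class group at $x$.
\item[(3)] $\iota(B)\leq1$, and equality implies $\OO_B(H-x)\cong\omega_B$.
\item[(4)] If $|A|\neq\emptyset$, then $B<C$ and $\iota(C-B)=\iota(B)$.
\end{itemize}
\end{thm}
\begin{proof}
We first find a polar pair with $A_S\cdot B<d$.
\medskip

{\bf Case 1}. Assume $|A|\neq\emptyset$.

By \eqref{lift}, $x\in C$ is a base point of $\omega_C$. Hence
$h^1(\fm_{C,x}\omega_C)=h^1(\omega_C)+1$. By duality there is a rational function
$\theta$ on $C$, not regular, with $\fm_{C,x}\theta\subset\OO_C$.

We claim that $\theta$ is constant on some component of $C_{\rm red}$. Otherwise
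$\theta$ has a pole over $x$ on every component. Then $\theta$ is not integral
over $\OO_{C,x}$, so $\fm_{C,x}\theta=\OO_C$ near $x$. Thus $C$ is smooth at $x$
and $\theta$ has a simple pole there. It follows that $C$ is integral and that
$\theta:C\to\bP^1$ has degree one. So $C\cong\bP^1$, which contradicts
$\deg\omega_C>0$.

Subtracting this constant, we may assume that $\theta$ vanishes on a component of
$C_{\rm red}$. It is still non-zero. Now \ref{auto} gives a polar pair with $B<C$.
\medskip

{\bf Case 2}. Assume $|A|=\emptyset$ and $d\geq5$.

Choose a rational number $0<t<1$ with $t^2d>4$. For large and divisible $k$, the
number $h^0(S,ktA_S)$ grows like $t^2dk^2/2$. Vanishing to order $2k$ after
pull-back by $p_x$ imposes at most $2k^2+k$ conditions. So there is an effective
$\bQ$-divisor $\Delta\equiv tA_S$ such that $p_x^*\Delta$ has multiplicity at
least $2$ at the origin. Then $(S,\Delta)$ is not klt at $x$, and its multiplier
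ideal $\JJ$ is contained in $\fm_x$.

The divisor $H-K_S-\Delta$ is ample, so $H^1(S,\JJ(H))=0$ by Nadel vanishing
\cite[\S9.4]{Laz}. Since $x$ is a base point, $H^1(S,\fm_x(H))\neq0$. Hence
$H^1((\fm_x/\JJ)(H))\neq0$. Put $Z:=\rounddown{\Delta}$. The ideal $\JJ$ is
contained in $\OO_S(-Z)$ with finite colength, so
$H^1(Z,\fm_{Z,x}(H))\neq0$. Duality and \ref{auto} give a polar pair with
$B\leq Z$, and $A_S\cdot B\leq td<d$.
\medskip

In both cases the Hodge index theorem gives $B^2\leq d_1^2/d$, which is the
inequality in \eqref{ineq}. In particular $\sum\varepsilon_Q<0$. By Lemma
\ref{local}, $\varepsilon_x=-1/n_x$ and $p_x^*B$ is smooth. This proves (1).

The group $G_x$ acts faithfully on the smooth curve $p_x^*B$. So it is cyclic,
and we may take this curve as an axis of eigen-coordinates. This proves (2).

Multiplication by $\theta$ is an injection $\OO_B(H-x)\to\omega_B$ whose cokernel
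has finite length. Comparing Euler characteristics, we find that this length is
$1-\iota(B)$. This proves (3).

Finally let $B':=C-B$ in Case 1. Since $-B'\sim K_S+B-H$, there is an exact
sequence
$$0\longrightarrow\omega_B(-H)\longrightarrow\OO_C\longrightarrow\OO_{B'}
\longrightarrow0 .$$
As $2\chi(\OO_C)=-H\cdot C$, we get
$2\chi(\OO_{B'})=-H\cdot C+2\chi(\OO_B)+2H\cdot B$. This is (4).
\end{proof}

When $D$ is prime, the following lemma will rule out the decomposition in (4).

\begin{lem}\label{bert}
Assume that $D$ is a prime divisor.
\begin{itemize}
\item[(1)] Some component of $C$ is not contained in $\Bs|H|$, and every such
component has multiplicity one in $C$.
\item[(2)] If $C$ is reduced, then one cannot write $C=B_1+B_2$ with $B_1$
integral, $B_2$ effective, and $H\cdot B_j\geq2$, $\iota(B_j)\leq1$ for $j=1,2$.
\end{itemize}
\end{lem}
\begin{proof}
The restriction of $H^0(X,H)$ to $D$ has dimension $P_{-r}-P_{-(r-1)}\geq3$ by
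Lemma \ref{RR}. So $\varphi_{-r}$ is not constant on $D$, and (1) follows from
Bertini's theorem.

Suppose that $C=B_1+B_2$ as in (2). Then $p_a(B_j)\geq2$, so
$h^0(\omega_{B_j})\geq2$. Since $\omega_{B_j}\subset\omega_C$, these sections lift
to $H^0(X,H)$ by \eqref{lift}. As $C$ is reduced, it follows that $B_2$ is not
contained in $\Bs|H|$ and that $\varphi_{-r}$ is not constant on $B_1$. Because
$S$ is general, the second fact shows that $\varphi_{-r}$ maps $D$ onto a surface.
Then $(D\setminus\Bs|H|)\cap S$ is irreducible by Bertini's theorem. This forces
$B_2\subset\Bs|H|$, a contradiction.
\end{proof}

\section{\bf Applications}

In Propositions \ref{nonG}--\ref{odd} we assume that $|A|\neq\emptyset$ or
$d\geq5$, so that Theorem \ref{key} applies. We begin with the non-Gorenstein
points.

\begin{prop}\label{nonG}
If $S$ has a non-Gorenstein point, then $r=2$ and $A^3=\frac12$.
\end{prop}
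\begin{proof}
Among the non-Gorenstein points of $S$, choose $x$ with $n:=n_x$ maximal. It is a
base point of $|H|$. Take $B$ as in Theorem \ref{key}. Let $k\geq2$ be the order
of $A_S$ in the local class group at $x$.

We claim that $\langle A_S,B\rangle_Q=0$ for all $Q\neq x$. This is clear if $Q$
is Gorenstein or $Q\notin B$. Otherwise \eqref{ineq} gives
$$0\leq\varepsilon_Q<\frac1n\leq\frac1{n_Q},$$
and hence $\varepsilon_Q=0$. By Lemma \ref{local}(2), $B$ and $A_S$ have the same
local class at $Q$. The claim now follows from Lemma \ref{iso}.

Thus $d_1\equiv\langle A_S,B\rangle_x$ modulo $\bZ$. By Theorem \ref{key}(2) and
\ref{pair}(a), the number $d_1$ has denominator $k$. So has $d_2$, because
$d\in\bZ$. In particular $d_1,d_2\geq1/k$. On the other hand $k^2$ divides $n$, by
Lemma \ref{iso} and \ref{pair}(b). Now \eqref{ineq} gives
$$k^2\leq n\leq\frac1{d_1}+\frac1{d_2}\leq2k .$$
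Therefore $k=2$, $n=4$, $d_1=d_2=\frac12$ and $d=1$. In particular
$|A|\neq\emptyset$.

It remains to show that $r=2$. Every non-Gorenstein point of $S$ has $n_Q\leq4$,
so it is of type $\frac13(1,1)$ or $\frac14(1,1)$. The first type is excluded by
Lemma \ref{iso} and \ref{pair}(b). Hence $2A_S$ is Cartier. The divisors $B$ and
$B':=C-B$ have degree $\frac12$, so they are integral curves.

By Lemma \ref{iso}, each component of $D$ contributes a positive integer to
$A_S\cdot C=1$. So $D$ is prime. By Lemma \ref{bert}(1) we have $B\neq B'$, and
$C$ is reduced. We also have $\iota(B)=\iota(B')\leq1$, and
$H\cdot B=H\cdot B'=r/2$ is an integer. Lemma \ref{bert}(2) forces $r=2$. Then
$A^3=d/r=\frac12$.
\end{proof}

\begin{prop}\label{par}
Assume that $S$ is Gorenstein. Let $x$ be a base point of $|H|$, and let $B$ be as
in Theorem \ref{key}. Then $\iota(B)=1$, the index $r$ is odd, and
$\min\{d_1,d_2\}=1$.
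\end{prop}
\begin{proof}
Now $A_S$ is Cartier, so $d_1$ and $d_2$ are integers. Let $\pi:\tilde S\to S$ be
the minimal resolution, which is crepant. Put $M:=\rounddown{\pi^*B}$. Then
$\pi_*\OO_{\tilde S}(-M)=\OO_S(-B)$, and $R^1\pi_*\OO_{\tilde S}(-M)=0$ by relative
Kawamata--Viehweg vanishing. Hence $\chi(\OO_B)=\chi(\OO_M)$. As $\pi^*B-M$ is
exceptional, we have $M^2\leq B^2$, and so
$$2p_a(B)-2=(K_{\tilde S}+M)\cdot M\leq(K_S+B)\cdot B .$$
It follows that
$$0<\frac{d_1d_2}{d}\leq(A_S-B)\cdot B\leq\iota(B)\leq1 .$$
Thus $\iota(B)=1$, which says that $rd_1=2p_a(B)-1$. So $r$ and $d_1$ are odd.
Also $(d_1-1)(d_2-1)\leq1$. Since $d_1\neq2$, one of $d_1,d_2$ equals $1$.
\end{proof}

\begin{prop}\label{odd}
Assume that $S$ is Gorenstein and that $D$ is a prime divisor. Then $|H|$ is base
point free.
\end{prop}
\begin{proof}
We first show that $C$ is reduced. By Lemma \ref{bert}(1), it is enough to
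consider an integral curve $\Gamma\subset\Bs|H|$. For each general point
$x\in\Gamma$, Theorem \ref{key} gives a divisor $B_x<C$ which contains $\Gamma$
with multiplicity one. By Proposition \ref{par} and Theorem \ref{key}(3), we have
$\OO_{B_x}(H-x)\cong\omega_{B_x}$.

There are only finitely many effective divisors below $C$. So $B_x=B_{x'}=:B$ for
some $x\neq x'$. Then $\OO_\Gamma(x)\cong\OO_\Gamma(x')$, and therefore
$\Gamma\cong\bP^1$. This gives $\iota(\Gamma)>1$, so neither $B$ nor $C-B$ equals
$\Gamma$. One of these two divisors has degree one and is thus integral. It is not
$B$, which contains $\Gamma$. Hence $C-B$ is an integral curve different from
$\Gamma$, and $\Gamma$ has multiplicity one in $C$.

Now suppose that $|H|$ has a base point. Theorem \ref{key} and Proposition
\ref{par} give $C=B_1+B_2$ with $\iota(B_1)=\iota(B_2)=1$ and $A_S\cdot B_1=1$.
The curve $B_1$ is integral, and $H\cdot B_j\geq r\geq2$. This contradicts Lemma
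\ref{bert}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In case (ii) we have $d\geq5$. In the other cases $|A|\neq\emptyset$; in case (iv)
with $r$ odd this is Lemma \ref{ap}. By Proposition \ref{nonG}, $S$ is Gorenstein.
Cases (i) and (ii) now follow from Proposition \ref{par}. Case (iii) follows from
Proposition \ref{odd}, with $D$ chosen prime.

In case (iv), suppose that there is a base point. By Proposition \ref{par} and
Theorem \ref{key}(4), there is a curve $B_1\subset S$ with $A\cdot B_1=1$. A
$\bQ$-Cartier Weil divisor at a Gorenstein terminal 3-fold point is Cartier
\cite[Lemma 5.1]{Ka88}. So every component of $D$ is Cartier along $B_1$. Every
component is also ample, since the Picard number is one. From $D\cdot B_1=1$ we
conclude that $D$ is prime. This contradicts Proposition \ref{odd}.
\end{proof}

For the embedding we restrict to a curve, as Gallego--Purnaprajna \cite{GP} did
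for Calabi--Yau 3-folds. We use Green's $H^0$-lemma \cite[Theorem (4.e.1)]{Gr}.
{\it Let $L$ and $M$ be line bundles on a smooth projective curve, and let
$W\subset H^0(L)$ be base point free. If $h^1(M\otimes L^{-1})\leq\dim W-2$, then
$W\otimes H^0(M)\to H^0(L\otimes M)$ is surjective.}

\begin{proof}[Proof of Theorem \ref{emb}]
A general member of the free system $|H|$ is log terminal and avoids the
non-Gorenstein points. This holds before the reduction \ref{red} as well, and it
gives (1).

We have $rd\geq4$. Indeed, $d$ is a positive integer, $rd$ is even, and
$(r,d)\neq(2,1)$. Put $R_j:=H^0(X,\OO_X(jA))$. Two general sections
$s_1,s_2\in R_r$ cut out a smooth connected curve $Z$ in the smooth locus of $X$,
with
$$K_Z=(2r-1)A|_Z,\qquad A\cdot Z=rd .$$
By the Koszul complex and \eqref{van}, the restriction $R_j\to H^0(Z,jA)$ is
surjective for every $j$. Its kernel is $s_1R_{j-r}+s_2R_{j-r}$.

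Let $W:=H^0(Z,H)$, which has dimension $P_{-r}-2$. Lemma \ref{RR} gives
$$h^1(Z,H)=h^0(Z,(r-1)A)=P_{-(r-1)}\leq P_{-r}-4=\dim W-2 .$$
Also $h^1(Z,kH)=0$ for $k\geq2$. By Green's lemma, the map
$W\otimes H^0(Z,kH)\to H^0(Z,(k+1)H)$ is surjective for all $k\geq2$. Hence
$R_r\cdot R_{kr}=R_{(k+1)r}$, and so $R_{2r}\cdot R_{kr}=R_{(k+2)r}$, for all
$k\geq2$. Thus the ring $\bigoplus_kR_{2kr}$ is generated by $R_{2r}$. This gives
(2).

Let $m\geq2r$. Then
$$\chi(Z,(m-r)A)=(m-2r+\tfrac12)\,rd>0,$$
so $R_{m-r}\neq0$. Therefore $\varphi_{-m}$ separates general fibers of
$\varphi_{-r}$. A general fiber of $\varphi_{-r}$ lies on a general curve $Z$. The
divisor $mA|_Z=K_Z+(m-2r+1)A|_Z$ is very ample because $A\cdot Z\geq4$, and its
sections extend to $X$. This gives (3).
\end{proof}

\section{\bf Appendix: Non-vanishing and examples}

The following consequence of Reid's formula was used in case (iv) of Theorem
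\ref{main}.

\begin{lem}\label{ap}
Let $X$ be a terminal weak $\bQ$-Fano 3-fold of odd Cartier index. Then
$P_{-1}>0$.
\end{lem}
\begin{proof}
Let $\{(b_i,r_i)\}$ be the basket of $X$. Reid's formula \cite{YPG} and the
inequality $-K_X\cdot c_2(X)\geq0$ of \cite{KMMT} give
$$P_{-1}=\frac12(-K_X^3)+3-\sum_i\frac{b_i(r_i-b_i)}{2r_i},\qquad
\sum_i\Bigl(r_i-\frac1{r_i}\Bigr)\leq24 .$$
Each $r_i$ divides $r$, so it is odd and $b_i(r_i-b_i)\leq(r_i^2-1)/4$. Hence the
first sum is at most $3$.
\end{proof}

The next two examples are general members of Reid's families of terminal
hypersurfaces; see \cite{IF}. In both of them $-K_X=\OO_X(1)$.

\begin{exmp}
Let $X=X_{12}\subset\bP(1,1,1,4,6)$. Then $r=2$ and $-K_X^3=\frac12$. All sections
of $-2K_X$ are quadrics in the first three variables, so they vanish at the
singular point of $X$. Thus the pair $(2,\frac12)$ must be excluded in Theorem
\ref{main}.
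\end{exmp}

\begin{exmp}
Let $X=X_{10}\subset\bP(1,1,1,3,5)$ or $X=X_{18}\subset\bP(1,1,2,6,9)$. Then $r=3$
or $r=6$ respectively. No section of $-rK_X$ involves the last variable, so
$\varphi_{-r}$ is not birational. Thus $2r$ cannot be replaced by $r$ in Theorem
\ref{emb}\,(2).
\end{exmp}

\begin{exmp}
For every odd $r\geq3$, some assumption beyond log terminality is needed in
Theorem \ref{main}. Let
$$T:=\{w^2=y^{r+2}+x^{2r+4}+z^2(y^2+x^4)\}\subset\bP(1,2,r,r+2),$$
with coordinates $x,y,z,w$. The only singular point of $T$ is $(0:0:1:0)$. It is
the quotient of an $A_3$-point by a cyclic group of order $r$ acting freely
outside the origin. So $T$ is log terminal, with $-K_T=\OO_T(1)$ and $K_T^2=1/r$,
and its Cartier index is $r$. Every monomial of degree $r$ is divisible by $x$ or
$z$, so $(0:1:0:1)$ is a base point of $|-rK_T|$.

Hence $X=T\times\bP^1$ is a log terminal Fano 3-fold of Cartier index $r$ on which
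$|-rK_X|$ has a base curve. Its non-Gorenstein locus is a curve, and $|-K_X|$ has
a fixed component.
\end{exmp}

\begin{thebibliography}{99}

\bibitem{Amb} F. Ambro, {\em Ladders on Fano varieties}, J. Math. Sci. {\bf 94}
(1999), 1126--1135.

\bibitem{CFHR} F. Catanese, M. Franciosi, K. Hulek, M. Reid, {\em Embeddings of
curves and surfaces}, Nagoya Math. J. {\bf 154} (1999), 185--220.

\bibitem{Chen} M. Chen, {\em Anti-pluricanonical systems on $\bQ$-Fano 3-folds},
arXiv:0901.0413.

\bibitem{CJ} M. Chen, C. Jiang, {\em On the anti-canonical geometry of $\bQ$-Fano
threefolds}, J. Differential Geom. {\bf 104} (2016), 59--109.

\bibitem{GP} F. J. Gallego, B. P. Purnaprajna, {\em Very ampleness and higher
syzygies for Calabi--Yau threefolds}, Math. Ann. {\bf 312} (1998), 133--149.

\bibitem{Gr} M. Green, {\em Koszul cohomology and the geometry of projective
varieties}, J. Differential Geom. {\bf 19} (1984), 125--171.

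\bibitem{IF} A. R. Iano-Fletcher, {\em Working with weighted complete
intersections}, Explicit birational geometry of 3-folds, London Math. Soc. Lecture
Note Ser. {\bf 281}, Cambridge Univ. Press, 2000, 101--173.

\bibitem{JR} P. Jahnke, I. Radloff, {\em Gorenstein Fano threefolds with base
points in the anticanonical system}, Compos. Math. {\bf 142} (2006), 422--432.

\bibitem{JZ} C. Jiang, Y. Zou, {\em On the anti-canonical geometry of weak
$\bQ$-Fano threefolds, III}, arXiv:2201.11814.

\bibitem{KaM} T. Kawachi, V. Ma\c{s}ek, {\em Reider-type theorems on normal
surfaces}, J. Algebraic Geom. {\bf 7} (1998), 239--249.

\bibitem{Ka88} Y. Kawamata, {\em Crepant blowing-up of 3-dimensional canonical
singularities and its application to degenerations of surfaces}, Ann. of Math.
{\bf 127} (1988), 93--163.

\bibitem{Ka00} Y. Kawamata, {\em On effective non-vanishing and
base-point-freeness}, Asian J. Math. {\bf 4} (2000), 173--181.

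\bibitem{KMMT} J. Koll\'ar, Y. Miyaoka, S. Mori, H. Takagi, {\em Boundedness of
canonical $\bQ$-Fano 3-folds}, Proc. Japan Acad. Ser. A {\bf 76} (2000), 73--77.

\bibitem{KM} J. Koll\'ar, S. Mori, {\em Birational geometry of algebraic
varieties}, Cambridge Univ. Press, 1998.

\bibitem{KSB} J. Koll\'ar, N. I. Shepherd-Barron, {\em Threefolds and deformations
of surface singularities}, Invent. Math. {\bf 91} (1988), 299--338.

\bibitem{Laz} R. Lazarsfeld, {\em Positivity in algebraic geometry II}, Springer,
2004.

\bibitem{Liu} H. Liu, {\em Kawamata--Miyaoka type inequality for varieties with
nef anticanonical divisor}, arXiv:2608.26597.

\bibitem{YPG} M. Reid, {\em Young person's guide to canonical singularities},
Proc. Sympos. Pure Math. {\bf 46} (1987), 345--414.

\bibitem{Tak} H. Takagi, {\em On classification of $\bQ$-Fano 3-folds of
Gorenstein index 2. I}, Nagoya Math. J. {\bf 167} (2002), 117--155.

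\end{thebibliography}
\end{document}
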